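\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\theoremstyle{change}\allowdisplaybreaks
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\St}{\mathrm{St}}\newcommand{\AI}{\mathcal{AI}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\tr}{\mathrm{tr}}\newcommand{\Lim}{\mathrm{Lim}}
\renewcommand{\Re}{\mathrm{Re}\,}\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}\newcommand{\half}{\tfrac12}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}\par\medskip}
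\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{prop}[theorem]{Proposition.}
\newtheorem{cor}[theorem]{Corollary.}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Test Vectors at All Places for Furusawa's Integral for $\GSp_4\times\GL_2$}

\vspace{3ex}
\begin{minipage}{78ex}
{\sc Abstract.} Let $\pi$ and $\tau$ be arbitrary cuspidal, automorphic representations of $\GSp_4$ and $\GL_2$ over a number field. We show that the complete $L$-function of $\pi\times\tau$, divided by the normalizing factor of the Eisenstein series, equals a single one of Furusawa's integrals. The underlying local result is that the unramified formula is attained by one flat, $K$-finite section and one $K$-finite Bessel function. This holds over every local field of characteristic zero, for every Bessel model of every irreducible representation of $\GSp_4$ and every generic representation of $\GL_2$.
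\end{minipage}
\end{center}

\section{Introduction}
Let $F$ be a number field with ring of adeles $\A$. By the local Langlands correspondence (see \cite{GT}), a pair of cuspidal, automorphic representations $\pi$ of $\GSp_4(\A)$ and $\tau$ of $\GL_2(\A)$ determines an Euler product $L(s,\pi\times\tau)$ of degree eight, with a factor at every place. An integral representation gives precise information on the poles and the special values of this function only to the extent that its ramified and archimedean local integrals are understood.

For non-generic $\pi$, such as those attached to holomorphic Siegel modular forms, the basic construction is due to Furusawa \cite{Fu}. Suppose that $\pi$ has a non-zero Bessel period for a quadratic extension $L=F(\sqrt d)$ and a Hecke character $\Lambda$ of $L$. From $\tau$ and $\Lambda$ one builds an Eisenstein series $E(g,s;f)$ on $\GU(2,2)$. For $\phi$ in the space of $\pi$ and factorizable data, Furusawa proves that
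\begin{equation}\label{basic}
 Z(s,f,\phi):=\int\limits_{\A^\times\GSp_4(F)\backslash\GSp_4(\A)}E(h,s;f)\phi(h)\,dh=\prod_vZ(s,f_v,B_v),
\end{equation}
where $B_v$ lies in the Bessel model of $\pi_v$. He evaluates the local integrals for unramified data, and at a real place for holomorphic forms of equal weight.

Pitale and Schmidt \cite{PS1} treated unramified $\pi_v$ together with an unramified twist of the Steinberg representation, and a larger class of $\tau_\infty$. The restrictions on $\tau_v$ were removed in \cite{PS2} and by Pitale, Saha and Schmidt \cite{PSS}. In \cite{PSS}, $\pi_v$ is unramified or a holomorphic discrete series representation of scalar weight, and the integral is the expected quotient of $L$-factors times an explicit correction factor. The Steinberg representation of $\GSp_4$ was considered by Saha \cite{Sa} and Pitale \cite{Pi}. The work of Morimoto \cite{Mo} and Liu \cite{Li} on critical values allows more general $\pi$, with local data adapted to that purpose. For generic $\pi_v$ at a finite place, the local $L$-factor has been recovered from a different integral, that of Novodvorsky, in wide generality; see Loeffler \cite{Lo} and Cheng \cite{Ch}.

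In this paper we impose no condition on the local field, on the Bessel model or on the ramification. The following is proved in Theorems \ref{padicthm} and \ref{archthm}. A section is \emph{flat} if its restriction to the maximal compact subgroup $K$ does not depend on $s$. Our $s$ and $\tau$ are the $3s$ and $\omega_\pi^{-1}\tilde\tau$ of \cite{PS1}.

\medskip
{\bf Theorem 1.} \emph{Let $F$ be a local field of characteristic zero. Let $\pi$ be an irreducible, admissible representation of $\GSp_4(F)$ with a Bessel model, split or non-split, for a character $\Lambda$. Let $\tau$ be a generic, irreducible, admissible representation of $\GL_2(F)$. Then there exist a flat, $K$-finite section $f$ and a $K$-finite Bessel function $B$ such that}
\begin{equation}\label{main}
 Z(s,f,B)=|d|^{-s}\frac{L(s+\half,\pi\times\tau)}{L(2s+1,\omega_\pi\omega_\tau)\,L(s+1,\tau\times\AI(\Lambda))}.
\end{equation}

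Here $\omega_\pi,\omega_\tau$ are the central characters and $\AI$ is automorphic induction. No factor of the denominator can be dropped in general; see the remark after Theorem \ref{padicthm}. At the archimedean places we prove more (Theorem \ref{rational}). Together with Theorem 1, the next result is an analogue for Furusawa's integral of Jacquet's theorems \cite{J2} on $K$-finite Rankin--Selberg integrals.

\medskip
{\bf Theorem 2.} \emph{Let $F=\R$ or $\C$. For every flat, $K$-finite section $f$ and every $K$-finite $B$, the integral $Z(s,f,B)$ is the right side of (\ref{main}) times a rational function of $s$.}

\medskip
The global consequence is Theorem \ref{globalthm}.

\medskip
{\bf Theorem 3.} \emph{Let $F$ be a number field, and let $\pi$ and $\tau$ be irreducible, cuspidal, automorphic representations of $\GSp_4(\A)$ and $\GL_2(\A)$. Then $\pi$ has a non-zero Bessel period for some quadratic field extension $L$ and some $\Lambda$. For any such pair there are a $K$-finite cusp form $\phi\in\pi$ and a flat, $K$-finite section $f$ with
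$$
 Z(s,f,\phi)=\frac{L(s+\half,\pi\times\tau)}{L(2s+1,\omega_\pi\omega_\tau)\,L(s+1,\tau\times\AI(\Lambda))},
$$
where all three $L$-functions are complete.}

\medskip
This covers Siegel cusp forms of any level and any scalar or vector weight, twisted by any holomorphic or Maa{\ss} cusp form. We point out that these are existence theorems. Unlike \cite{PS1} and \cite{PSS}, we do not give the vectors by a closed formula.

There are three steps. First, the zeta integrals of flat sections span a module over a polynomial ring, and a sum of them can be rewritten as a single one (supercuspidal $\pi$ are treated directly). Second, we produce the required pole at each point of the $s$-plane by comparing $Z$ with a Whittaker integral of the type studied by Gelbart and Piatetski-Shapiro \cite{GPR}. The comparison is modeled on the multiplicativity arguments of Soudry \cite{So} and Kaplan \cite{Ka}, and the use of sections supported in an open cell follows \cite{JPS}. Third, we prove Theorem 2 by a sharp growth estimate. It rests on the holomorphic extension of $K$-finite vectors, an idea found in Bernstein--Reznikov \cite{BR} and Kr\"otz--Opdam \cite{KO}; see also Simon \cite{Si}.

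Sect.\ \ref{setup} contains the definitions and the first step, and Sect.\ \ref{comp} the second. The non-archimedean and archimedean cases are completed in Sects.\ \ref{padic} and \ref{arch}. The global theorem is proved in Sect.\ \ref{global}.

\section{General setup}\label{setup}
Until Sect.\ \ref{global}, $F$ is a local field of characteristic zero with normalized absolute value $\nu=|\cdot|$, and $\psi$ is a non-trivial character of $F$. In the non-archimedean case $q$ is the order of the residue field. In the archimedean case $\psi(x)=e^{2\pi i\,\tr_{F/\R}x}$, representations are smooth Fr\'echet representations of moderate growth, functionals are continuous, and tensor products are completed. The \emph{exponent} $e(\sigma)$ of an essentially square-integrable representation $\sigma$ of $\GL_r(F)$ is the real number for which $\sigma\nu^{-e(\sigma)}$ is unitary. We write $n(x)=\mat1x01$ and $N_2=\{n(x)\}$.

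\subsection{The unitary group}
Fix $\Delta\in F^\times$. Put $d=4\Delta$ and $L=F[\delta]/(\delta^2-\Delta)$, which is a field or $F\oplus F$, with conjugation $\bar\delta=-\delta$. With $J=\mat0{1_2}{-1_2}0$, let
$$
 G=\{g\in\GL_4(L):\ {}^t\bar gJg=\mu(g)J,\ \det g=\mu(g)^2\},\qquad H=G\cap\GL_4(F)=\GSp_4(F).
$$
For $t\in L^\times$, $g=(g_{ij})\in\GL_2(F)$ and a row vector $r\in F^2$, put
$$
 m(t,g)=\begin{bmatrix}\bar t\det g\\&tg_{11}&&tg_{12}\\&&\bar t\\&tg_{21}&&tg_{22}\end{bmatrix},\qquad
 \eta(r)=\begin{bmatrix}1\\\delta r_2&1\\&\delta r_1&1&\delta r_2\\-\delta r_1&&&1\end{bmatrix},\qquad
 w=\begin{bmatrix}&&1\\&1\\-1\\&&&1\end{bmatrix}.
$$
We abbreviate $m(g)=m(1,g)$, $\eta=\eta(0,1)$ and $a(y)=m(\diag(y,1))=\diag(y,y,1,1)$. Then
\begin{equation}\label{conj}
 \eta(r)m(g)=m(g)\eta(rg),\qquad wm(t,g)w^{-1}=m(t\det g,g/\det g).
\end{equation}
Let $P=MN$ be the stabilizer of the line $L\cdot(0,0,1,0)$, with $M=\{m(t,g)\}$. Then $Q=P\cap H=M_QN_Q$ is the Klingen parabolic subgroup of $H$; the opposite radical is $\bar N_Q$. Let $A=\{a(y)\}$, and let $Z_H$ be the center of $H$. Let $K$ be the subgroup of $G$ of matrices that are integral with unit determinant, respectively unitary, and let $K_H=K\cap H$. Define $\rho:G\to\R_{>0}$ by $\rho(m(t,g)nk)=|\det g|$.

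\subsection{The Bessel subgroup}
Let $S=\diag(-\Delta,1)$; every non-degenerate symmetric matrix can be brought to this form by the Siegel Levi subgroup. Let $U$ be the group of all $u(X)=\mat1X01$ with $X$ symmetric, and $\theta(u(X))=\psi(\tr SX)$. We have $U=U_0U_1$, where $U_0=m(N_2)$ and $U_1=U\cap N_Q$. Embed $L^\times$ as a torus $T\subset H$ by
$$
 x+y\delta\longmapsto\diag(g,\det g\cdot{}^tg^{-1}),\qquad g=\mat xy{\Delta y}x,
$$
and put $R=TU$. Matrix multiplication gives
\begin{equation}\label{etaR}
 \eta\,t\,u(X)\eta^{-1}\in m(t,n(\tr SX))N,\qquad \eta a(y)=a(y)\eta .
\end{equation}
The third row identifies $Q\backslash H$ with the set of lines $\ell\subset F^4$. It identifies $P\backslash G$ with the set of free modules $L(p+\delta p')$, where $p,p'\in F^4$ are orthogonal for $J$. By Witt's theorem, $H$ has two orbits on $P\backslash G$. The closed one is $Q\backslash H$. The open one, where $p,p'$ are independent, contains $P\eta$, whose stabilizer is $AR$.

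\subsection{The local integral}
Let $\pi$ be an irreducible, admissible representation of $H$ with central character $\omega$. Let $\Lambda$ be a character of $T$, and fix $0\ne\beta\in{\rm Hom}_R(\pi,\Lambda\otimes\theta)$. Put $B_v(h)=\beta(\pi(h)v)$. Let $\tau$ be a generic, irreducible representation of $\GL_2(F)$ with a fixed $\psi^{-1}$-Whittaker functional, and $\tau_s=\tau\nu^s$. Let $I(\tau,\Lambda)$ be the space of smooth $f:G\to\tau$ with
$$
 f(m(t,g)nx)=\Lambda(t)^{-1}|\det g|^{3/2}\tau(g)f(x).
$$
Since $G$ contains ${\rm SU}(2,2)$, restriction to $G$ identifies the induced representation of $\GU(2,2)$ used in \cite{Fu} and \cite{PS1} with $I(\tau_s,\Lambda)$, under the change of notation given in the introduction. The flat sections are the families $f_s=\rho^sf$ with $f\in I(\tau,\Lambda)$.

We write $W_f$ for the composition of a vector-valued function $f$ with the Whittaker functional, and $W_{v'}$ for the Whittaker function of a vector $v'$. By (\ref{etaR}) we may define
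$$
 Z(s,f,v)=Z(s,f,B_v)=\int\limits_{R\backslash H}W_{f_s}(\eta h)B_v(h)\,dh=\int\limits_{AR\backslash H}\zeta(s,f_s(\eta h),\pi(h)v)\,dh,
$$
where
$$
 \zeta(s,v',v)=\int_{F^\times}W_{v'}(\diag(y,1))B_v(a(y))|y|^{s-3/2}\,d^\times y.
$$
Let $D(s)$ be the denominator in (\ref{main}), and let $\cL(s)$ be the right side of (\ref{main}). Twisting $\pi$, $\Lambda$, $\tau$ by $|\mu|^c$, $|N_{L/F}|^c$, $\nu^{-c}$ changes neither $Z$ nor $\cL$. Hence \emph{we assume that $\omega$ is unitary}.

\begin{lemma}\label{conv}
 i) For $\Re s$ large, $Z(s)$ converges absolutely and defines an $H$-invariant form on $I(\tau_s,\Lambda)\otimes\pi$. These forms are not all zero.

 ii) If $F$ is non-archimedean, each function $\rho(\eta)^s\zeta(s,v',v)$ equals $Z(s,f,v)$ for some $f$.
\end{lemma}
{\bf Proof.} i) Put $h_{x,y}=m(\diag(xy,x))$. Completing the square in the binary form ${}^tgSg/\det g$ shows that $H$ is the union of the sets $Rh_{x,y}\Omega$ with $|x|\le1$, for a compact set $\Omega$. The measure has polynomial growth in these coordinates. For $k\in\Omega$, (\ref{conj}) gives
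$$
 W_{f_s}(\eta h_{x,y}k)=|x^2y|^{s+3/2}\omega_\tau(x)W_{f_s(\eta(0,x)k)}(\diag(y,1)).
$$
This decays rapidly for large $|y|$, so it is enough that $B_v$ has moderate growth. In the archimedean case this follows from the continuity of $\beta$. In the non-archimedean case we may assume $|y|$ bounded. The product of $R$ and the opposite Borel subgroup is open, and conjugation by $h_{x,y}^{-1}$ keeps small subgroups of the latter small. So we may average $\beta$ over a fixed compact open subgroup without changing $B_v(h_{x,y}k)$, which is therefore a matrix coefficient.

If $Z(s)=0$, then multiplying $f$ by functions supported in the open orbit shows that $\zeta(s,\cdot,\cdot)=0$. By Mellin inversion this cannot hold for all $s$ with large real part.

ii) For a small compact open subgroup $K_0\subset H$, take $f$ supported on $P\eta K_0$ and equal to a suitable multiple of $v'$ on $\eta K_0$.\qed

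\subsection{Sums of zeta integrals}
Let $\mathcal R=\C[q^s,q^{-s}]$ in the non-archimedean case and $\mathcal R=\C[s]$ in the archimedean case. Let $\mathcal Z$ be the $\C$-span of the functions $Z(s,f,v)$, where $f$ is $K$-finite and $v$ is $K_H$-finite.

\begin{lemma}\label{module}
 i) $\mathcal Z$ is an $\mathcal R$-module.

 ii) If $\pi$ is not supercuspidal, every element of $\mathcal Z$ is a single such function $Z(s,f,v)$.
\end{lemma}
{\bf Proof.} i) Every $x\in G$ can be written as $ph$ or $p\eta h$, with $p\in P$ and $h\in H$. The element $h_x(y)=h^{-1}a(y)h$ then fixes $Px$, and $\rho(xh_x(y))=|y|\rho(x)$.

Let $F$ be non-archimedean and $|y|=q^{\pm1}$. The last equality persists in a neighborhood of $Px$, with the same element $h_x(y)$. For $f$ supported there, invariance gives $|y|^sZ(s,f,v)=Z(s,h_x(y)^{-1}f,h_x(y)^{-1}v)$. A partition of unity proves i).

Let $F$ be archimedean. For $X\in{\rm Lie}(H)$ put $\lambda_X=X\log\rho$, a $K$-finite function on $P\backslash G$. Invariance gives
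\begin{equation}\label{lie}
 sZ(s,\lambda_Xf,v)=-Z(s,Xf,v)-Z(s,f,Xv).
\end{equation}
On $K$ we have $\lambda_X(k)=\lambda({\rm Ad}(k)X)$, where $\lambda$ is the differential of $\log\rho$ at $1$. This is a regular function on the complexification $K_\C$. The first paragraph applies to the complexified groups as well. So for each $k\in K_\C$ there is a complex $X$ such that ${\rm Ad}(k)X$ is $P_\C$-conjugate to $\diag(1,1,0,0)$, and then $\lambda_X(k)\neq0$. By the Nullstellensatz, $\sum p_j\lambda_{X_j}=1$ for certain $K$-finite functions $p_j$. After averaging over $K\cap P$, they are functions on $P\backslash G$. Now apply (\ref{lie}) to $X_j$ and $p_jf$, and sum over $j$.

ii) The representation $\pi$ is a subquotient of a representation induced from a character of the Borel subgroup, or from a supercuspidal representation of $\GL_2\times\GL_1$. The latter is multiplicity free on the maximal compact subgroup, by \cite{Ha}. Hence the $K_H$-finite vectors of $\pi$ embed into the regular representation of $K_H$, and every finite-dimensional $K_H$-submodule is cyclic. Given $\sum Z(s,f_j,v_j)$, we may therefore write all $v_j$ as linear combinations of $K_H$-translates of one vector $v$. It remains to use $Z(s,f,kv)=Z(s,k^{-1}f,v)$ for $k\in K_H$.\qed

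\begin{cor}\label{crit}
 Assume that $\pi$ is not supercuspidal. Suppose that for every $s_0\in\C$ there is $Z\in\mathcal Z$ such that $Z/\cL$ lies in the fraction field of $\mathcal R$ and has order $\le0$ at $s_0$. Then (\ref{main}) holds for some $K$-finite $f$ and $B$.
\end{cor}
{\bf Proof.} Multiplying $Z/\cL$ by its reduced denominator, we see that the ideal $\mathcal R\cap\cL^{-1}\mathcal Z$ has no zero. Hence it contains $1$.\qed

\section{Comparison with a Whittaker integral}\label{comp}
We say that $\pi$ is of \emph{Klingen type} if $F$ is archimedean, or if the Jacquet module of $\pi$ along $N_Q$ is non-zero. We assume this throughout the section.

\subsection{Parabolic induction from $Q$ to $H$}
A representation of $\GL_r(F)$ is \emph{standard} if it is induced from essentially square-integrable representations with non-increasing exponents. Its local factors are those of the sum of their parameters. Irreducible generic representations are standard. We use the following known facts.
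\begin{description}
\item[(F1)] For standard representations of $\GL_r$ ($r\le3$) and $\GL_2$, the Rankin--Selberg integrals divided by the $L$-factor are continuous in the vectors and entire in $s$ and in the unramified twists of the inducing data. At no $s$ do they all vanish. They satisfy the local functional equation with the $\gamma$-factor of the parameters. See \cite{J1}, \cite{JPS}, \cite{CP}, \cite{J2}.
\item[(F2)] Jacquet integrals are entire (\cite{CS}, \cite{Wa}), and a standard representation maps injectively to its Whittaker model (\cite{JS}, \cite{J2}).
\end{description}

Let $\sigma$ be a standard representation of $\GL_2(F)$ with a fixed $\psi$-Whittaker functional. Let $\cJ(\sigma)$ be the space of smooth $\varphi:H\to\sigma$ with
$$
 \varphi(m(t,g)nh)=\omega(t)|\det g|\,\sigma(g)\varphi(h),\qquad t\in F^\times,\ n\in N_Q.
$$
Put $\sigma^*(g)=\omega(\det g)\sigma(g/\det g)$ and $\tau^\dagger(g)=\omega(\det g)^{-1}\tau(g/\det g)$. On parameters, $*$ is the dual twisted by $\omega$, and $\dagger$ is the dual twisted by $\omega^{-1}$. We use the same notation for characters.

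\begin{lemma}\label{sigma}
 There is a standard $\sigma$ such that $\pi$ is a quotient of $\cJ(\sigma)$, and the parameter $\phi_\pi$ has the following properties.

 i) $\phi_\pi$ and $\phi_\sigma\oplus\phi_{\sigma^*}$ have the same twisted $\gamma$-factors, up to constants.

 ii) The part of $\phi_\pi$ with negative exponents is a direct summand of $\phi_{\sigma^*}$.
\end{lemma}
{\bf Proof.} Suppose that $\pi$ is not square-integrable. Then it is a quotient of a representation induced from an essentially square-integrable representation of a proper Levi subgroup, with exponents in the closed positive chamber, and $\phi_\pi$ is the parameter of these data. If the Levi subgroup lies in $M_Q$, the induced representation is $\cJ(\sigma)$ with $\sigma$ standard of exponents $\ge0$, and $\phi_\pi=\phi_\sigma\oplus\phi_{\sigma^*}$.

For the Siegel Levi subgroup, $\phi_\pi=\xi_1\oplus\phi_0\oplus\xi_1^*$, where $e(\xi_1)\ge0$ and $\phi_0$ belongs to a square-integrable representation of $\GL_2(F)$ with central character $\omega$. That representation is not supercuspidal, so it is a quotient of some $\xi_2\times\xi_2^*$ with $e(\xi_2)<0$. Take $\sigma=\xi_1\times\xi_2$.

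If $\pi$ is square-integrable, ii) is empty. By the subrepresentation theorem, $\pi$ is a quotient of a representation induced from an irreducible representation of $M_Q$; let $\sigma$ be the standard representation covering it. In the non-archimedean case the two parameters have the same semisimplification (\cite{RS1}, Table A.7). Otherwise $F=\R$, and $\sigma$ is a subquotient of some $\xi_1\times\xi_2$. The infinitesimal and central characters show that the two summands of $\phi_\pi$ belong to the discrete series constituents of $\xi_j\times\xi_j^*$. This gives i).\qed

We fix such a $\sigma$, and pull back $\beta$ and $Z(s)$ to $\cJ(\sigma)$. For $z=(z_1,z_2)\in\C^2$ put $z_0=(z_1+z_2)/2$ and $\sigma_z=\sigma\nu^{z_0}$. If $L$ is a field, put $\Lambda_z=\Lambda$ and $L_1(z)=L_2(z)=1$. If $L=F\oplus F$ and $\Lambda=(\lambda_1,\lambda_2)$, put
$$
 \Lambda_z=(\lambda_1\nu^{z_0-z_1},\lambda_2\nu^{z_0-z_2}),\qquad L_i(z)=L(z_i+\half,\sigma\lambda_i^{-1}).
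$$
Let $\Pi_{s,z}=I(\tau_s,\Lambda_z)$, and let $D(s,z)$ be $D(s)$ formed with $\Lambda_z$. Families of induced representations are realized on a fixed space by restriction to $K$ or $K_H$.

\subsection{Invariant forms}
The elements $\cF(x,h)$ of $\Pi_{s,z}\otimes\cJ(\sigma_z)$ are sections of a bundle over $P\backslash G\times Q\backslash H$ with fiber $\tau\otimes\sigma$. We consider two $H$-stable open sets of pairs $(L(p+\delta p'),\ell)$. The set $\cU$ is defined by the condition that $p+\delta p'$ pairs with a generator of $\ell$ to a unit of $L$. The set $\cV$ is defined by the condition that $p,p',\ell$ span a three-dimensional space. ``On $\cU$'' will mean ``on sections with compact support in $\cU$'', and likewise for $\cV$.

\begin{lemma}\label{unique}
 i) Outside countably many hyperplanes in $(s,z)$, none of which is parallel to the $s$-axis, an $H$-invariant form that vanishes on $\cV$ is zero.

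 ii) Outside countably many hyperplanes, an $H$-invariant form on $\cV$ that vanishes on $\cU\cap\cV$ is zero.
\end{lemma}
{\bf Proof.} There are finitely many orbits. Take one that is open in the support of a non-zero form. By Bruhat theory, the stabilizer has an eigenfunctional on the fiber, with a character independent of $(s,z)$. In the archimedean case the fiber must be tensored with a symmetric power of the conormal space; see \cite{KV}. We only use solvable subgroups of the stabilizer, so this factor can be filtered by algebraic characters. It therefore suffices to find a torus whose possible eigencharacters form a countable set that moves with $s$, respectively with $z$.

The orbits outside $\cV$ are of two kinds. At $(P,Q)$ and $(P,Qw)$ the stabilizer contains $m(y1_2)$, which acts on the fiber by $|y|^{2s\pm2z_0}$ times a fixed character. The other orbits contain a point $(P\eta,Ql)$, or a point $(P,Ql)$ with $l\notin Q$, where $l$ is in the Siegel Levi subgroup. Here the stabilizer contains $AU$. The element $u(X)$ acts by $n(\tr S_1X)\otimes n(\tr S_2X)$ with linearly independent $S_1,S_2$. So the functional factors through the product of the Jacquet modules of $\tau$ and $\sigma$. This space is finite-dimensional, and $a(y)$ acts on it by $|y|^{s+z_0}$ times a fixed representation. This proves i).

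The set $\cV\setminus\cU$ is empty if $L$ is a field. Otherwise it consists of two orbits, represented by pairs $(P\eta,\ell)$ with $\ell$ fixed by $T$. The stabilizer of $\ell$ in $U$ acts trivially on $\tau$ and through $N_2$ on $\sigma$, and $T$ acts on $\tau$ by scalars. The Jacquet module of $\sigma$ then confines $z_1$ or $z_2$ to a countable set.\qed

\subsection{Bessel functionals as limits}
Let $\cJ^\circ\subset\cJ(\sigma_z)$ consist of the functions with compact support in the set of lines $\ell=(\ell_1:\ldots:\ell_4)$ with $(\ell_1,\ell_2)\ne0$. On $\cJ^\circ$ define
$$
 \beta_z(\varphi)=\int\limits_{Z_HU_0\backslash R}W_\varphi(wr)(\Lambda_z\otimes\theta)(r)^{-1}\,dr.
$$
Let $k_i\ge0$ be the order of the pole of $L_i$ along $z_i=0$. Put $\Sigma=\{i:k_i>0\}$, or $\Sigma=\{1\}$ if this set is empty. For $\{i,j\}=\{1,2\}$ write
$$
 \Lim_iX=\lim_{z_j\to0}\ \lim_{z_i\to0}z_i^{k_i}X(z).
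$$

\begin{lemma}\label{limit}
 The integral $\beta_z$ converges if both $\Re z_i$ are large, and $\beta_z/L_1L_2$ is entire. Its value at $a(y)\varphi$ has moderate growth in $y$, locally uniformly in $z$. There are constants $c_i$ such that $\beta=\sum_{i\in\Sigma}c_i\Lim_i\beta_z$ on $\cJ^\circ$.
\end{lemma}
{\bf Proof.} If $L$ is a field, the lines in question form a single $R$-orbit. The integrand has compact support, and the last assertion follows from the uniqueness of the Whittaker functional on $\sigma$.

Let $L=F\oplus F$. After a conjugation in the Siegel Levi subgroup, $\theta(u(X))=\psi(X_{12})$ and $T=\{\diag(t_1,t_2,t_2,t_1)\}$. Our set of lines is the union of the $R$-stable charts $\ell_1\ne0$ and $\ell_2\ne0$, which intersect in the open orbit. Consider the first chart, $Q\backslash QwN_Q$. For a Schwartz section $\varphi$ on it, put $v(x)=\diag(n(x),{}^tn(-x))$ and
$$
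 \varphi^\flat(x)=\int_{U_1}\varphi(wv(x)u)\theta(u)^{-1}du,\qquad
 \Theta_\varphi(b)=\sigma(n(b))\int_F\varphi^\flat(x)\psi(xb)\,dx .
$$
The element $m(n(c))$ sends $\varphi^\flat(x)$ to $\psi(xc)\sigma(n(c))\varphi^\flat(x)$, so it translates $\Theta_\varphi$ by $c$. Hence every $(U,\theta)$-equivariant functional on the chart factors through the surjection $j(\varphi)=\int\Theta_\varphi(b)\,db$ onto $\sigma$. By (\ref{conj}), $j$ carries the action of $\diag(y,1,1,y)$ to $\omega(y)\sigma_z(\diag(y^{-1},1))$. At $z=0$, the Bessel functionals on the chart thus correspond to the functionals on $\sigma$ that transform under $\diag(y,1)$ by $\lambda_2(y)$.

These form a space of dimension at most one. For irreducible $\sigma$ this is the well-known uniqueness of Hecke's functional. Let $\sigma=\xi_1\times\xi_2$ with $e(\xi_1)\ge e(\xi_2)$. A functional supported at the identity coset of $\mathbb P^1$ requires $e(\lambda_2)>e(\xi_1)$, and one supported at the other fixed point of the torus requires $e(\lambda_2)<e(\xi_2)$. One of the two is impossible. So the functional is determined by its restriction to an affine line, where Tate's uniqueness theorem applies.

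Fourier inversion gives $W_{j(\varphi)}(\diag(x,1))=W_{\varphi^\flat(-x)}(\diag(x,1))$. Therefore, up to an exponential function of $z$,
$$
 \beta_z(\varphi)=\int_{F^\times}W_{\varphi^\flat(-x)}(\diag(x,1))\lambda_2(x)^{-1}|x|^{z_2}\,d^\times x
$$
is the Hecke integral of $j(\varphi)$. By (F1), $\beta_z/L_2$ is entire on this chart, and its value at $z=0$ spans the Bessel functionals there. The same holds on the other chart with $L_1$.

If $k_1=k_2=0$, then $\beta$ is a multiple of $\beta_0$ on each chart, and the two constants agree by restriction to the open orbit. If some $k_i>0$, then $\beta$ vanishes on the open orbit, because $\beta_z$ is entire there. Hence $\beta$ vanishes on any chart with $k_j=0$. For $k_i>0$, the functional $\Lim_i\beta_z$ is non-zero on the chart belonging to $L_i$ and zero on the other one. The last assertion follows.

In both cases, replacing $\varphi$ by $a(y)\varphi$ dilates by $y$ the frequency in the $U_1$-integral and the argument of the Whittaker function, and multiplies by a character of $y$. This gives the moderate growth.\qed

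\subsection{The Whittaker integral}
The character $\psi_N(n)=\psi(\tr_{L/F}(n_{12}/2\delta))$ of $N$ is trivial on $N_Q$. For $f\in\Pi_{s,z}$ let $\mathcal W_f(x)=\int_NW_f(wnx)\psi_N(n)^{-1}dn$ be the Jacquet integral, and put
\begin{equation}\label{Y}
 Y(f\otimes\varphi)=\int\limits_{Z_HU_0N_Q\backslash H}\mathcal W_f(h)W_\varphi(h)\,dh
 =\int\limits_{Q\backslash H}\ \int\limits_{N_2\backslash\GL_2}\mathcal W_f(m(g)h)W_{\varphi(h)}(g)\frac{dg}{|\det g|}\,dh .
\end{equation}
Here $W_{\varphi(h)}$ is formed with $\sigma_z$. The simple roots of $G$ take the values $x,y$ on $h_{x,y}$. So the usual estimates for Whittaker functions show that (\ref{Y}) converges, locally uniformly, when $\Re z_0$ is large compared with the other parameters. It defines an $H$-invariant form. We compare it with
$$
 Z^\circ(\cF)=\int\limits_{Z_HU_0\backslash H}W_\cF(\eta h,wh)\,dh .
$$
On $\cV$, this is Furusawa's integral formed with $\beta_z$ in place of $\beta$. By Lemma \ref{limit}, it continues there to all $z$, provided that $\Re s$ is large compared with $z$.

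For $\Xi\in C_c^\infty(F^2,\tau\otimes\sigma)$, let $W_\Xi(g;r)$ be the Whittaker functional applied to $(\tau_s\otimes\sigma_z^*)(g)\Xi(r)$. Then
$$
 \Psi(\Xi)=\int\limits_{N_2\backslash\GL_2}W_\Xi(g;(0,1)g)|\det g|^{1/2}\,dg
$$
is the Rankin--Selberg integral for $L(\half,\tau_s\times\sigma_z^*)$.

\begin{lemma}\label{onU}
 On $\cU$, both $Y$ and $Z^\circ$ have meromorphic continuation, and
 \begin{equation}\label{YZ}
  Y=c\,\gamma(\half,\tau_s\times\sigma_z^*,\psi)\,Z^\circ
 \end{equation}
 with a constant $c\neq0$. Every $\Psi(\Xi)$ equals $Z^\circ(\cF)$ for an entire family $\cF$ with compact support in $\cU$. The same holds if $\tau$ is any principal series representation.
\end{lemma}
{\bf Proof.} The map $(r,h)\mapsto(P\eta(r)h,Qwh)$ identifies $\cU$ with a vector bundle over $M_Q\backslash H$ with fiber $F^2$. Put $\Xi_h(r)=\cF(\eta(r)h,wh)$. By (\ref{conj}),
$$
 W_\cF(\eta(r)m(g)h,wm(g)h)=|\det g|^{1/2}W_{\Xi_h}(g;rg).
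$$
Hence $Z^\circ(\cF)=\int_{M_Q\backslash H}\Psi(\Xi_h)\,dh$, an integral over a compact set. For the second assertion take $\Xi_h=b(h)\Xi$ for $h\in\bar N_QN_Q$, where $b$ is a bump function of mass one.

In $Y$, write $n=w^{-1}\eta(r)w\,n'$ with $n'\in N_Q$, so that $\psi_N(n)^{-1}=\psi(r_1)$. Combine $n'$ with $h$, and replace $h$ by $w^{-1}h$. Since $w^2=m(-1,-1_2)$ acts on the fiber $\sigma$ by a sign, $Y(\cF)$ is a constant times
$$
 \int\limits_{M_Q\backslash H}\ \int\limits_{N_2\backslash\GL_2}\ \int\limits_{F^2}W_{\Xi_h}(g;rg)\psi(r_1)\,dr\,|\det g|^{1/2}dg\,dh .
$$
The innermost integral is $|\det g|^{-1}W_{\hat\Xi_h}(g;(0,1)g/\det g)$, where $\hat\Xi_h$ is the symplectic Fourier transform. After the substitution $g\mapsto g/\det g$, the $g$-integral is the dual side of the functional equation for $\Psi(\Xi_h)$. This proves (\ref{YZ}).\qed

In the archimedean case, call a meromorphic family of forms \emph{tame} if, on each tube with bounded real parts, its product with finitely many affine-linear functions is holomorphic and of finite order with respect to one continuous seminorm. Tameness is preserved on multiplying or dividing by Gamma functions. By Cauchy's formula it is also preserved on taking the leading Laurent coefficient along a hyperplane.

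\begin{lemma}\label{cont}
 $Y$ extends to a meromorphic family of invariant forms on $\C^3$. In the non-archimedean case it is rational in $q^{-s},q^{-z_1/2},q^{-z_2/2}$, with a denominator independent of the vectors. In the archimedean case it is tame.
\end{lemma}
{\bf Proof.} Let $F$ be non-archimedean, and regard the families as representations over the ring of Laurent polynomials. The Jacquet integral takes values in this ring (\cite{CS}). Now (\ref{Y}) is a finite sum of integrals over the elements $h_{x,y}$. The integrands vanish if $|x|$ or $|y|$ is large. For small $|x|$, and likewise for small $|y|$, they satisfy a linear recurrence whose characteristic roots are given by the exponents of the Jacquet modules. Summing the series gives the assertion.

Let $F$ be archimedean. Replace $\tau$ and $\sigma$ by principal series representations $\chi_1\times\chi_2$ and $\xi_1\times\xi_2$ covering them, and let the four characters be twisted independently. It is enough to treat this larger family, since the original one meets the domain of convergence of $Y$.

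Now $\cF$ is a section over the product of the full flag varieties. The set $\cU\cap\cV$ is one orbit, with stabilizer $Z_HAU_0$ acting affinely on the fiber $\mathbb P^1\times\mathbb P^1$. The open orbit in this fiber consists of the pairs of distinct finite points. On every other orbit the stabilizer contains a conjugate of $A$. As in Lemma \ref{unique}, for parameters in general position an invariant form is therefore determined by its restriction to the open $H$-orbit, which is isomorphic to $Z_H\backslash H$. Let $O(\cF)$ be the integral of $\cF$ over this orbit.

Suppose that $\cF$ is supported there, and write both Whittaker functionals as Jacquet integrals. The $A$-integral in $Z^\circ$ becomes the Tate integral, for the character $\chi_2\xi_1^*\nu^{1/2}$, of a Fourier transform in the difference of the two points. Tate's functional equation gives $O=c\,\gamma(\half,\chi_2\xi_1^*,\psi)Z^\circ$. In view of (\ref{YZ}), it remains to show that $O$ has a tame continuation.

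In the compact picture, $O$ is integration against a product of complex powers and unitary characters of rational functions. By the Lie--Kolchin theorem there is a non-zero polynomial $p$ on $G$ which is a relative invariant of the two Borel subgroups and vanishes off the open double coset. Multiplying the kernel by a power of $|p|$, made homogeneous of degree zero by means of $\mu$, amounts to a shift of the parameters. Hence the kernel is continuous on a non-empty open set of parameters. Resolution of singularities and integration by parts, as in \cite{At}, now give the continuation, with poles along hyperplanes and polynomial growth in tubes.\qed

\begin{prop}\label{key}
 The limits $\Lim_iY$, $i\in\Sigma$, exist as meromorphic families in $s$, and
 $$
  c\,\gamma(s+\half,\tau\times\sigma^*,\psi)\,Z(s)=\sum_{i\in\Sigma}c_i\,\Lim_iY .
 $$
 The constants $c_i$ do not depend on $\tau$ and are not all zero. In particular, $Z(s)$ is rational in $q^{-s}$, respectively tame.
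\end{prop}
{\bf Proof.} By Lemma \ref{unique} ii), the identity (\ref{YZ}) holds on $\cV$. So on $\cV$ the family $Y$ has a pole of order at most $k_i$ along $z_i=0$. If its order on the whole space were larger, the leading coefficient would be a non-zero family of invariant forms vanishing on $\cV$. This contradicts Lemma \ref{unique} i). Thus the inner limit exists, and the same argument applies to the outer one.

Both sides of the asserted identity are invariant forms. By Lemma \ref{limit} they agree on $\cV$ for $\Re s$ large. They are therefore equal, by Lemma \ref{unique} i). Some $c_i$ is non-zero by Lemma \ref{conv}.\qed

\subsection{Construction of poles}
We now work near one point $s_0$. After twisting $\tau$ we may assume that $s_0=0$. The symbol $\doteq$ denotes equality up to a factor that is holomorphic and non-zero at the origin. Write the parameter of $\tau$ as $\tau_+\oplus\tau_-$, where $\tau_-$ is the part with negative exponents. Let $\tau'$ be the standard representation with parameter $\tau_+\oplus\tau_-^\dagger$; its exponents are $\ge0$. Let $\tau'_s$ be obtained from it by twisting $\tau_+$ by $\nu^s$ and $\tau_-^\dagger$ by $\nu^{-s}$.

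\begin{lemma}\label{special}
 For $i=1,2$ there is a family $\cF_{s,z}\in\Pi_{s,z}\otimes\cJ(\sigma_z)$, holomorphic near the origin, with
 $$
  Y(\cF_{s,z})\doteq D(s,z)^{-1}L_i(z)\,L(\half,\sigma_z\times(\tau'_s)^\dagger).
 $$
\end{lemma}
{\bf Proof.} Realizing $\tau$ as a standard representation, we view $\Pi=\Pi_{s,z}$ as induced from essentially square-integrable data. We shall choose a family $\Pi'$ induced from a Weyl conjugate of these data. Let $\cM^*:\Pi'\to\Pi$ be the intertwining integral multiplied by Shahidi's local coefficient, so that $\mathcal W_{\cM^*f}=\mathcal W_f$. Then $Y\circ\cM^*$ is the integral (\ref{Y}) for $\Pi'$. We will show that $\cM^*/D$ is holomorphic at the origin, and find $\cF'$ for which this integral is $\doteq L_i(z)L(\half,\sigma_z\times(\tau_s')^\dagger)$. Then $\cF=\cM^*\cF'/D$ has the required property.

The operator $\cM^*$ is a product of rank one operators, one for each inverted root. Up to exponentials, their local coefficients are the $\gamma$-factors at $0$ of the duals of the corresponding summands of
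$$
 (\tau_s\otimes\AI(\Lambda_z))\oplus\omega\omega_{\tau_s}.
$$
(No root of the $\GL_2$ carrying $\tau$ will be inverted.) See \cite{Sh1} and \cite{Sh2}; for supercuspidal $\tau$ one uses that Shahidi's factors are characterized by global functional equations. Hence the poles of the local coefficients are bounded by those of the corresponding factors of $D(s,z)$, each factor being used at most once.

\emph{Let $L$ be a field.} If $\tau=\tau_+$ take $\Pi'=\Pi$, and if $\tau=\tau_-$ take $\Pi'=I(\tau'_s,\Lambda)$, which is conjugate to $\Pi$ by $w$. In the remaining case $\tau=\chi_1\times\chi_2$ with $e(\chi_1)\ge0>e(\chi_2)$. The reflection in the short simple root changes $(\chi_1,\chi_2,\Lambda)$ into $(\chi_1,\chi_2^\dagger,\Lambda')$, where $\Lambda'(t)=\Lambda(\bar t)$. Interchanging the two characters if $e(\chi_2^\dagger)>e(\chi_1)$, we arrive at $\Pi'=I(\tau'_s,\Lambda')$. Since $\Lambda$ is unitary, each inverted root has strictly positive exponent on $\Pi'$. So the intertwining integral converges near the origin, and $\cM^*/D$ is holomorphic. Lemma \ref{onU} for $\Pi'$ and (F1) give $\cF'$ with
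$$
 Y(\cF')\doteq\gamma(\half,\tau'_s\times\sigma_z^*,\psi)L(\half,\tau'_s\times\sigma_z^*)\doteq L(\half,\sigma_z\times(\tau'_s)^\dagger).
$$

\emph{Let $L=F\oplus F$.} We suppress $s$ and $z$. Map $G$ to $\GL_4(F)$ by the first projection, with the basis ordered as $1,2,4,3$. Then $m(g)$ becomes $\diag(\det g,g,1)$, and
$$
 \Pi=(\omega\omega_\tau\times\tau\lambda_2\times1)\otimes(\alpha_0\circ\mu),\qquad\alpha_0=(\omega\omega_\tau\lambda_2)^{-1}.
$$
Move one character $\alpha$ to the front, and arrange the remaining data into a representation $\Pi_3$ of $\GL_3(F)$ that is standard at the origin. Put $\Pi'=(\alpha\times\Pi_3)\otimes(\alpha_0\circ\mu)$. Let $\Pi^-$ be the standard representation with parameter $\wedge^2\phi_{\Pi_3}\otimes\alpha_0$. For $\alpha=\omega\omega_\tau$, $\alpha=1$ and $\alpha=\chi_1\lambda_2$, this parameter is respectively
$$
 \tau^\dagger\oplus\lambda_1^{-1},\qquad\tau\oplus\lambda_1^{-1},\qquad\chi_1^\dagger\oplus\chi_2\oplus\lambda_2^{-1}.
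$$
Using the second projection instead interchanges $\lambda_1$ and $\lambda_2$. Hence we can arrange that the parameter of $\Pi^-$ is $(\tau')^\dagger\oplus\lambda_i^{-1}$.

Each rank one operator is induced from $\GL_2$ or $\GL_3$. If the exponents of its source are strictly decreasing, its integral converges. Otherwise its target is standard. In that case the normalized operator is itself holomorphic, because the leading term at a pole would map into the kernel of the Whittaker map, contrary to (F2). Thus $\cM^*/D$ is holomorphic.

Take $f\in\Pi'$ supported in the open cell, and given there by a vector of $\Pi_3$ times a function in $C_c^\infty(F^3)$ with Fourier transform $\Phi$. As in \cite[\S9]{JPS}, a change of variables in the Jacquet integral gives
$$
 \mathcal W_f(m(g))=\alpha_0(\det g)|\det g|\,W_3(\diag(\det g,g))\,\Phi(0,g_{21},g_{22}),
$$
where $W_3$ is any Whittaker function of $\Pi_3$. Applying the transpose inverse on $\GL_3$, we may write $\alpha_0(\det g)W_3(\diag(\det g,g))=W'(\diag(g,1))$, where $W'$ is any Whittaker function of $\Pi^-$. For $v\in\sigma$ and a bump function $b$ on $\bar N_Q$ of mass one, define $\cF'(x,\bar n)=b(\bar n)f(x\bar n^{-1})\otimes v$. Then (\ref{Y}) becomes
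$$
 Y(\cF')=\int\limits_{N_2\backslash\GL_2}W'(\diag(g,1))\,\Phi(0,g_{21},g_{22})\,W_v(g)\,dg .
$$
The factor $\Phi$ is the effect of convolving $W'$ with a test function on the unipotent radical of type $(2,1)$, and the vectors so obtained are dense. So this is a Rankin--Selberg integral for $\Pi^-\times\sigma$ at $\half$. By (F1), for suitable data it is $\doteq L(\half,\Pi^-\times\sigma)=L_i\cdot L(\half,\sigma\times(\tau')^\dagger)$.\qed

\begin{prop}\label{poles}
 Let $\pi$ be of Klingen type. For every $s_0\in\C$ there is $Z\in\mathcal Z$ such that $Z/\cL$ has order $\le0$ at $s_0$.
\end{prop}
{\bf Proof.} Choose $i\in\Sigma$ with $c_i\neq0$, and take $\cF$ from Lemma \ref{special}. If $j\in\Sigma$ and $j\ne i$, then $k_j>0$ and so $\Lim_jY(\cF)=0$. Proposition \ref{key} gives
$$
 D(s)Z(s)(\cF_{s,0})\doteq\frac{L(\half,\sigma\times(\tau'_s)^\dagger)}{\gamma(\half,\tau_s\times\sigma^*,\psi)}
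 \doteq\frac{\gamma(\half,\tau'_s\times\sigma^*,\psi)}{\gamma(\half,\tau_s\times\sigma^*,\psi)}\,L(\half,\tau'_s\times\sigma^*).
$$
In the quotient of $\gamma$-factors $\tau_+$ cancels, and $\tau_-^\dagger\otimes\sigma^*$ is dual to $\tau_-\otimes\sigma$. By Lemma \ref{sigma} i), the quotient is
$$
 \doteq\gamma(s+\half,\pi\times\tau_-,\psi)^{-1}\doteq L(s+\half,\pi\times\tau)/L(\half,\pi\times\tau'_s).
$$
Therefore
$$
 Z(s)(\cF_{s,0})\doteq\cL(s)\,\frac{L(\half,\sigma^*\times\tau'_s)}{L(\half,\pi\times\tau'_s)} .
$$
The exponents of $\tau'$ are $\ge0$, so only the part of $\phi_\pi$ with negative exponents contributes a pole to the last denominator. By Lemma \ref{sigma} ii), the fraction has order $\le0$. Thus the family of forms $Z(s)/\cL(s)$ has order $\le0$ at $0$. Its leading coefficient is a non-zero continuous form, and is therefore non-zero on a $K$-finite pure tensor.\qed

\section{Local non-archimedean theory}\label{padic}
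In this section $F$ is non-archimedean. If $\pi$ is not of Klingen type, then it is supercuspidal or of type X, XIa or XIb in the notation of \cite{RS1}. For these representations the integrals $\zeta$ will be enough.

\subsection{The remaining representations}
Assume that $\pi$ is not of Klingen type. By \cite{GT}, $\phi_\pi$ is either an irreducible representation of the Weil group, or a sum of two inequivalent two-dimensional parameters with determinant $\omega$. Let $\cE$ be the multiset of characters such that $L(s,\pi\times\chi)=\prod_{\xi\in\cE}L(s,\xi\chi)$ for all characters $\chi$. For types X and XIb it has two elements, with product $\omega$. In the other cases it has one element $\xi\nu^{1/2}$ for each summand $\xi\St$ of $\phi_\pi$. Let $\cE'$ be the multiset difference of $\cE$ and the one-dimensional summands of the parameter of $\nu^{1/2}\AI(\Lambda)$. We need two known results.
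\begin{description}
\item[(F3)] If $\pi$ is supercuspidal and $\phi_\pi$ contains $\xi\St$, then $\Lambda=\xi\circ N_{L/F}$. If it contains two twists of $\St$, they differ by the quadratic character of $L/F$. These are the types XIa$^*$ and Va$^*$ in \cite[Theorem 6.2.2]{RS2}. Hence $\cE'$ is empty for supercuspidal $\pi$.
\item[(F4)] If $\pi$ is not supercuspidal, then for every Bessel model and every $\chi$ the greatest common divisor of Piatetski-Shapiro's integrals \cite{P} is $L(s,\pi\times\chi)$. This is due to Dani\c sman \cite{Da} and R\"osner--Weissauer \cite{RW}, \cite{We}.
\end{description}

Let $\mathcal K$ be the space of functions $|y|^{-3/2}B_v(a(y))$. It is stable under dilations and under multiplication by additive characters, so it contains $C_c^\infty(F^\times)$. The germs at $0$ factor through the Jacquet module of $\pi$ along $U$, so they are sums of characters times powers of $\log|y|$.

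\begin{lemma}\label{rest}
 If $\pi$ is supercuspidal, then $\cL\in\mathcal R$. If $\pi$ is of type X, XIa or XIb, then at each $s_0$ some quotient $\zeta(s,v',v)/\cL(s)$ has order $\le0$.
\end{lemma}
{\bf Proof.} Let $\tau$ be supercuspidal. A pole of $L(s+\half,\pi\times\tau)$ occurs only if $\tau\nu^{s+1/2}$ is dual to one of the two summands of $\phi_\pi$. It is simple, and taking determinants shows that it is a pole of $L(2s+1,\omega\omega_\tau)$. Hence $\cL\in\mathcal R$. Since $\zeta=1$ for suitable vectors, both assertions follow.

Let $\tau$ be non-supercuspidal. Then
$$
 L(s+\half,\pi\times\tau)=L_0(s)\prod_{\xi\in\cE}L(s+\half,\tau\xi).
$$
Here $L_0=1$ unless $\tau=\chi\St$, in which case $L_0(s)$ is the product of the $L(s+\half,\chi\xi)$ over the summands $\xi\St$ of $\phi_\pi$. Since these $\xi$ are distinct and $\xi^2=\omega$, the quotient $L_0(s)/L(2s+1,\omega\omega_\tau)$ is entire. The factors with $\xi\in\cE\setminus\cE'$ cancel against $L(s+1,\tau\times\AI(\Lambda))$. With (F3) this proves the first assertion.

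By the Iwasawa decomposition, each of Piatetski-Shapiro's integrals is a finite sum of products of a Tate integral for $L(s+\half,\chi\times\AI(\Lambda))$ and a Mellin transform of an element of $\mathcal K$. So (F4) implies that $\mathcal K$ contains the germ $\xi(y)$ for each $\xi\in\cE'$, and also $\xi(y)\log|y|$ if $\xi$ is repeated. The germs in the Kirillov model of $\tau$ are described in the same way by the $L$-factors of its twists.

Suppose that $\xi\chi\nu^{s_0+1/2}=1$, where $\xi\in\cE'$ has multiplicity $m$ and the exponent $\chi$ of the Kirillov model has multiplicity $m'$. The corresponding germs give an integral $\zeta$ with a pole of order $m+m'-1$. On the other hand, the order of the pole of $\prod_{\xi\in\cE'}L(s+\half,\tau\xi)$ is the sum of $mm'$ over all such pairs. The two orders agree unless $\tau=\chi_1\times\chi_2$ and $\cE'$ consists of the inverses of the two characters $\chi_j\nu^{s_0+1/2}$. In that case they differ by one, $L_0=1$, and $L(2s+1,\omega\omega_\tau)$ has a pole at $s_0$.\qed

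\subsection{Main local theorem}
\begin{theorem}\label{padicthm}
 Let $F$ be non-archimedean. For all $\pi$, $\Lambda$, $\tau$ as in Sect.\ \ref{setup}, there are $f$ and $v$ with $Z(s,f,v)=\cL(s)$.
\end{theorem}
{\bf Proof.} If $\pi$ is of Klingen type, Corollary \ref{crit} applies by Propositions \ref{key} and \ref{poles}. For types X, XIa and XIb it applies by Lemmas \ref{rest} and \ref{conv} ii). Let $\pi$ be supercuspidal. Both $\mathcal K$ and the Kirillov model of $\tau$ contain $C_c^\infty(F^\times)$, so every element of $\mathcal R$ is a single integral $\zeta$. Use the same two lemmas again.\qed

{\bf Remark:} The formula in \cite[Theorem 1]{PS1} does not contain $L(2s+1,\omega\omega_\tau)$. In general all of $D(s)$ is needed. Take $L/F$ unramified, $\Lambda=1$, $\pi$ of type Va$^*$ and $\tau=\St$. Then $L(s+\half,\pi\times\tau)=D(s)$. The proof of Lemma \ref{conv} shows that the Bessel functions have compact support modulo $R$, so all zeta integrals are entire.

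\section{Local archimedean theory}\label{arch}
In this section $F=\R$ or $\C$. We put $n=[F:\R]$ and write $|\cdot|_0$ for the ordinary absolute value on $F$, so that $|\cdot|=|\cdot|_0^n$. The letter $C$ denotes various positive constants. In view of Proposition \ref{poles}, what remains is the rationality required in Corollary \ref{crit}.

\subsection{Holomorphic extension of $K$-finite vectors}
\begin{lemma}\label{crown}
 Let $v\in\pi$ be $K_H$-finite, and let $X\in\GL_2(F)$ be diagonal and unitary. The map $(b,y)\mapsto\pi(u(bX)a(y))v$ on $\R\times\R_{>0}$ extends holomorphically to the domain $|\Im b|<\Re y$ in $\C^2$. At $(b,y)=(it,e^{i\vartheta})$, each continuous seminorm of this vector is $\ll(\cos\vartheta-|t|)^{-C}$. The same holds for $\tau(\mat yb01)v'$, for any vector $v'$ finite under the maximal compact subgroup.
\end{lemma}
{\bf Proof.} We may replace $\pi$ by a principal series representation covering it. Put $g=u(bX)a(y)$ and
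$$
 \mathcal G=y^{-1}gg^*=y^{-1}\begin{bmatrix}y^2+b^2&bX\\bX^*&1\end{bmatrix},
$$
where $*$ is the complex conjugate transpose. By Gram--Schmidt orthogonalization, $v(kg)$ for $k\in K_H$ is a finite sum of products of a polynomial in $b$, $y$ and the real coordinates of $k$, a complex power of $y$, and complex powers of principal minors of $k\mathcal Gk^*$.

The matrix $\mathcal G$ is holomorphic in $(b,y)$. At $(it,e^{i\vartheta})$ its Hermitian part is
$$
 \begin{bmatrix}(1-t^2)\cos\vartheta&t\sin\vartheta\,X\\t\sin\vartheta\,X^*&\cos\vartheta\end{bmatrix}.
$$
This is a sum of two $2\times2$ blocks, each with determinant $\cos^2\vartheta-t^2$ and trace in $(0,2\cos\vartheta]$. So it is at least $\epsilon=(\cos\vartheta-|t|)/2$. Every point of the domain is obtained from such a point by a real left translation, which preserves positivity. Hence the principal submatrices of $k\mathcal Gk^*$ have their eigenvalues in the right half-plane, and the minors have holomorphic logarithms with bounded imaginary part. At $(it,e^{i\vartheta})$ the eigenvalues are bounded and have absolute value at least $\epsilon$. Thus every derivative of $v(kg)$ in $k$ is bounded by a power of $\epsilon^{-1}$. The proof for $\GL_2$ is the same.\qed

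\subsection{Growth of the local integral}
\begin{prop}\label{growth}
 For $Z\in\mathcal Z$ we have $|Z(s)/\cL(s)|\ll|s|^C$ in a right half-plane.
\end{prop}
{\bf Proof.} Write $s=s_1+is_2$. By Stirling's formula and the duplication formula, $|\cL(s)|$ is equal to
\begin{equation}\label{size}
 |d|^{-s_1}(4\pi n)^{-ns_1}|\Gamma(ns)|
\end{equation}
up to a factor between $|s|^{-C}$ and $|s|^C$. So we have to bound $Z(s,f,v)$ by $|s|^C$ times (\ref{size}).

For $x>0$ put $l_x=\diag(x,x^{-1},x^{-1},x)$ and
$$
 \kappa=|\Delta|_0x^2+x^{-2}\ge|d|_0^{1/2}.
$$
Diagonalizing ${}^tgSg$ by a unitary matrix shows that $H$ is the union of the sets $Ra(y)l_xK_H$ with $x,y>0$. In these coordinates the measure is $y^{-3n}j(x)\,d^\times y\,d^\times x\,dk$ with $j(x)\ll\kappa^C$. The upper left block of $\eta l_x$ has second row $(\delta x,x^{-1})$, of length $\kappa^{1/2}$ in each component of $L$. Hence $\eta l_x\in Nm(\kappa^{1/2},\diag(1,\kappa^{-1}))K$, and
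$$
 W_{f_s}(\eta a(y)l_xk)=\omega(\kappa^{1/2})^{-1}\omega_\tau(\kappa)^{-1}(y/\kappa)^{n(s+3/2)}W_{f(k')}(\diag(\kappa y,1)),
$$
where $k'\in K$ is independent of $y$. The $y$-integral is therefore $\kappa^{-ns}\int_0^\infty y^{ns}\Phi(y)\,d^\times y$, where $\Phi(y)$ is the product of $W_{f(k')}(\diag(\kappa y,1))$, $B_v(l_xa(y)k)$ and fixed powers of $y$ and $\kappa$. The vectors $f(k')$ and $\pi(k)v$ stay in bounded subsets of finite-dimensional spaces.

By Lemma \ref{crown}, $\Phi$ extends to $\Re y>0$. Take $X=\diag(-|\Delta|_0/\Delta,1)$ and $h=l_xa(r)$ with $r>0$. For real $b$ and $y>0$,
$$
 B_v(hu(bX)a(y)k)=e^{2\pi in\kappa rb}B_v(ha(y)k).
$$
This identity continues to $(b,y)=(-it,e^{i\vartheta})$ with $0<t<\cos\vartheta$. There the left side is $\ll\|h\|^C(\cos\vartheta-t)^{-C}$. The Whittaker function is treated in the same way, and has the same rate of decay. We obtain
$$
 |\Phi(re^{i\vartheta})|\ll\kappa^C(r^C+r^{-C})(\cos\vartheta-t)^{-C}e^{-4\pi nt\kappa r}.
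$$
We may therefore move the path of integration to the ray $\vartheta=\arg s$. Choose $t=(s_1-1)/|s|$, so that $\cos\vartheta-t=|s|^{-1}$. This gives
$$
 \Big|\int_0^\infty y^{ns}\Phi(y)\,d^\times y\Big|\ll(\kappa|s|)^C(4\pi n\kappa)^{-ns_1}e^{-n\vartheta s_2}\Big(\frac{|s|}{s_1}\Big)^{ns_1}\Gamma(ns_1).
$$
By Stirling's formula, the product of the last three factors is $\ll|s|^{1/2}|\Gamma(ns)|$. Finally, $\int\kappa^{C-2ns_1}d^\times x\ll|d|^{-s_1}$, uniformly for large $s_1$.\qed

\subsection{The local archimedean integral}
\begin{theorem}\label{rational}
 For every $Z\in\mathcal Z$, the quotient $Z(s)/\cL(s)$ is a rational function of $s$.
\end{theorem}
{\bf Proof.} We mark by $\dagger$ the objects attached to $\tau^\dagger$. Let $\cM(s):I(\tau_s,\Lambda)\to I(\tau^\dagger\nu^{-s},\Lambda)$ be the intertwining integral defined by $w\in K$. It is the product of two operators for ${\rm SL}_2(L)$ and one for ${\rm SL}_2(F)$. On the short simple root group our Whittaker character is $\psi\circ\tr_{L/F}$ dilated by $(2\delta)^{-1}$, and $|N_{L/F}(2\delta)|=|d|$. So each of the two short roots contributes a factor $|d|^{-s}$, and by \cite{Sh1} the local coefficient is a constant times
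$$
 |d|^{-2s}\gamma(s,\tau\times\AI(\Lambda),\psi)\gamma(2s,\omega\omega_\tau,\psi).
$$
On each $K$-isotypic subspace, $\cM(s)$ is $L(s,\tau\times\AI(\Lambda))L(2s,\omega\omega_\tau)/D(s)$ times a matrix of rational functions (\cite[Theorem 2.1]{Ar}). The $\varepsilon$-factors are constant. So for $K$-finite $f$ the normalized operator satisfies
$$
 \cM^*(s)f_s=|d|^{-2s}\frac{D^\dagger(-s)}{D(s)}\sum_jr_j(s)(f_j)_{-s},
$$
with finitely many rational functions $r_j$ and $K$-finite vectors $f_j$.

Since $Y\circ\cM^*=Y$, Proposition \ref{key} for $\tau$ and $\tau^\dagger$, together with Lemma \ref{sigma} i), gives
$$
 Z^\dagger(-s)\circ\cM^*(s)=c\,\gamma(s+\half,\pi\times\tau,\psi)Z(s)
$$
with a constant $c\neq0$. The last two formulas show that, up to a constant,
$$
 \frac{Z(s,f,v)}{\cL(s)}=\sum_jr_j(s)\frac{Z^\dagger(-s,f_j,v)}{\cL^\dagger(-s)} .
$$
By Proposition \ref{growth}, this function is holomorphic and of polynomial growth in a right half-plane and in a left half-plane. In the strip between them it has finitely many poles and finite order, since $Z$ is tame. After multiplication by a polynomial it is entire, and of polynomial growth by the Phragm\'en--Lindel\"of principle. Hence it is rational.\qed

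\begin{theorem}\label{archthm}
 Let $F=\R$ or $\C$. For all $\pi$, $\Lambda$, $\tau$ as in Sect.\ \ref{setup}, there are a $K$-finite $f$ and a $K_H$-finite $v$ with $Z(s,f,v)=\cL(s)$.
\end{theorem}
{\bf Proof.} Combine Proposition \ref{poles}, Theorem \ref{rational} and Corollary \ref{crit}.\qed

\section{Automorphic forms}\label{global}
Now let $F$ be a number field and $\psi$ the standard character of $F\backslash\A$. We regard the groups of Sect.\ \ref{setup} as algebraic groups over $F$. Let $\pi$ and $\tau$ be irreducible, cuspidal, automorphic representations of $H(\A)$ and $\GL_2(\A)$.

\subsection{Global Bessel models}
For a Hecke character $\Lambda$ of $L$ extending $\omega_\pi$, the Bessel period of $\phi\in\pi$ is the integral of $\phi\cdot(\Lambda\otimes\theta)^{-1}$ over $Z_H(\A)R(F)\backslash R(\A)$. The following fact is essentially contained in \cite{P}.

\begin{lemma}\label{period}
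 There are $\Delta\in F^\times\setminus F^{\times2}$ and $\Lambda$ such that the Bessel period is non-zero on $\pi$.
\end{lemma}
{\bf Proof.} It is enough to find a non-zero Fourier coefficient along $U$ with anisotropic index $S$. We then diagonalize $S$ and expand over the compact group $Z_H(\A)T(F)\backslash T(\A)$.

The constant term of a cusp form along the center of $N_Q$ is a sum of Whittaker coefficients. If $\pi$ is not globally generic, it vanishes. An isotropic $S$ is equivalent to one with $S_{11}=0$, whose character is trivial on this center. Hence only anisotropic $S$ occur.

If $\pi$ is globally generic, choose a finite place $v$ where $\pi_v$ is unramified. Then $\pi_v$ is an irreducible principal series representation, and has a Bessel model for an anisotropic matrix $S_0$ (\cite[Theorem 6.2.2]{RS2}). Take a test function on $U(F_v)$ whose Fourier transform is supported on anisotropic matrices and is non-zero at $S_0$. It acts on $\pi$ by a non-zero operator, and the forms in its image have only anisotropic Fourier coefficients.\qed

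\subsection{Global integral and $L$-functions}
Let $L$ and $\Lambda$ be as in Lemma \ref{period}. For $f\in\otimes_vI(\tau_v,\Lambda_v)$, regard $f_s$ as a complex-valued function by evaluating the cusp forms in $\tau$ at the identity. Put $E(g,s;f)=\sum_{\gamma\in P(F)\backslash G(F)}f_s(\gamma g)$. This is the restriction to $G(\A)$ of Furusawa's Eisenstein series.

\begin{theorem}\label{globalthm}
 There are factorizable, $K$-finite vectors $\phi\in\pi$ and $f\in\otimes_vI(\tau_v,\Lambda_v)$ such that
 $$
  \int\limits_{Z_H(\A)H(F)\backslash H(\A)}E(h,s;f)\phi(h)\,dh=\frac{L(s+\half,\pi\times\tau)}{L(2s+1,\omega_\pi\omega_\tau)\,L(s+1,\tau\times\AI(\Lambda))},
 $$
 where the $L$-functions are the products over all places of $F$.
\end{theorem}
{\bf Proof.} Local Bessel functionals are unique up to scalars at every place; see \cite{Ya}, which includes the archimedean case. So the Bessel period factors, and the basic identity \cite[Theorem 2.4]{Fu} gives (\ref{basic}) for $\Re s$ large. At almost all places the normalized spherical vectors satisfy (\ref{main}), by \cite[Theorem 3.7]{Fu}. At the remaining places take the vectors of Theorems \ref{padicthm} and \ref{archthm}. The factors $|d|_v^{-s}$ cancel by the product formula, and a constant coming from the measures can be absorbed into $\phi$. The identity extends to all $s$ by meromorphic continuation.\qed

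{\bf Remark:} One can also prescribe $\phi$, for example as the adelization of a given Siegel eigenform lying in $\pi$. By irreducibility, the vector of Theorem \ref{globalthm} is obtained from any non-zero $K$-finite $\phi\in\pi$ by the action of the finite adelic group, the archimedean Lie algebra and the archimedean maximal compact subgroup. Moving this action to $f$ gives the same identity for $\phi$. The section is then a finite combination of flat sections whose coefficients are polynomials in $s$ and the $q_v^{\pm s}$.

\end{document}
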